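\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{gtheorem}{Theorem}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Prop}{\mathcal{X}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{Approximating Moments of Growing Order in Randomly Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a graph $G$ whose edge weights are independent random variables with
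finite support.
Emek, Korman, and Shavitt showed that for every \emph{fixed} $k$, the
$k^{\text{th}}$ moment of its diameter, its radius, the weight of its minimum
spanning tree, and any other efficiently calculated \emph{distance-cumulative}
property admits a fully polynomial time randomized approximation scheme (FPRAS).
The degree of their polynomial grows with $k$.

In this paper, $k$ is part of the input.
For the diameter, the radius, and every efficiently calculated property within
a constant factor of them, we approximate the $k^{\text{th}}$ moment in time
$2^{O(k)} \poly(|G|, 1/\epsilon)$.
This is an FPRAS for all $k = O(\log |G|)$.
Under the Gap Exponential Time Hypothesis, both the exponential dependence on
$k$ and the logarithmic range are optimal.
For the minimum spanning tree we obtain time
$k^{O(k)} \poly(|G|, 1/\epsilon)$, and show that the problem is NP-hard when
$k$ is unrestricted.
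For a general distance-cumulative property of an $n$-vertex graph, given by an
oracle, a factor of $n^{\Theta(k)}$ is necessary and sufficient.
The main tool is a H\"older-type inequality for decision trees that adaptively
read each variable at most twice in total.
\end{abstract}

\section{Introduction}
\label{section:Introduction}
When the delays on the links of a network are random, so are its diameter and
the cost of its cheapest spanning tree.
The expectation of such a quantity $X$ says little about rare but expensive
outcomes, and higher moments are the standard way to measure them.
By Markov's inequality, $X$ exceeds $2 \, \Ex[X^k]^{1/k}$ with probability at
most $2^{-k}$.
A guarantee of this kind that holds with high probability in an $n$-vertex
network therefore calls for $k$ of order $\log n$.

Emek, Korman, and Shavitt \cite{EKS11} showed how to approximate $\Ex[X^k]$ in
polynomial time when $k$ is a constant.
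We ask how large $k$ may be.
For the diameter and the radius, the answer turns out to be logarithmic.

\paragraph{The model.}
We adopt the terminology of \cite{EKS11}.
A \emph{randomly weighted (RW) graph} is a connected undirected multigraph
$G = (V, E)$, with $n \geq 2$ vertices and $m$ edges, in which the weights
$w(e)$, $e \in E$, are independent.
Each weight has finitely many possible values, called its \emph{phases}.
The phases are non-negative rationals, their probabilities are positive
rationals, and all of them are listed in the input.
The length of the input in bits is denoted by $|G|$.

\paragraph{Weighted graph properties.}
A \emph{weighted graph property} $\Prop$ maps connected graphs with
non-negative edge weights, and possibly with designated vertices, to
non-negative numbers.
It is \emph{efficiently calculated} if it can be evaluated in polynomial time.
The principal examples are the diameter $\diam$, the radius $\rad$ (the largest
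distance from a designated vertex), and the weight $\MST$ of a minimum spanning
tree.

Following \cite{EKS11}, $\Prop$ is \emph{distance-cumulative} if it meets six
requirements: \\
\textbf{(R1)} Scaling all weights by $r \geq 0$ scales $\Prop$ by $r$. \\
\textbf{(R2)} Raising one weight by $r$ raises $\Prop$ by an amount in
$[0, r]$. \\
\textbf{(R3)} Contracting an edge of weight zero preserves $\Prop$. \\
\textbf{(R4)} Deleting an edge that is parallel to an edge of no larger weight
preserves $\Prop$. \\
\textbf{(R5)} A positive value of $\Prop$ is at least the smallest edge
weight. \\
\textbf{(R6)} $\Prop$ vanishes exactly when the edges of weight zero connect
all vertices.

We call $\Prop$ \emph{diameter-like} if
$\diam / c \leq \Prop \leq c \cdot \diam$ for some constant $c$; none of
(R1)--(R6) is imposed here.
The diameter, the radius, and the diameter of a min-diameter spanning tree
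(efficiently calculated by \cite{HT95}) are diameter-like.
Together with $\MST$, these are the four distance-cumulative properties named
in \cite{EKS11}.

\paragraph{Our contribution.}
Let $X = \Prop(G)$.
An \emph{approximation scheme} for $\Ex[X^k]$ receives $G$, an integer
$k \geq 1$, and $0 < \epsilon < 1$, and outputs a number that, with probability
at least $3/4$, differs from $\Ex[X^k]$ by at most $\epsilon \Ex[X^k]$.
It is an FPRAS for a range of orders $k$ if it runs in time
$\poly(|G|, 1/\epsilon)$ on that range.
The main theorem of \cite{EKS11} provides an FPRAS for each fixed $k$ and each
efficiently calculated distance-cumulative property.
We prove the following in Sections
\ref{section:Scheme}--\ref{section:Mst}.
None of the polynomials in the statement has a degree depending on $k$.

\begin{gtheorem} \label{gtheorem:Upper}
Let $\Prop$ be efficiently calculated.
Then $\Ex[X^k]$ has an approximation scheme with run-time \\
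(a) $2^{O(k)} \cdot \poly(|G|, 1/\epsilon)$ if $\Prop$ is diameter-like; \\
(b) $k^{O(k)} \cdot \poly(|G|, 1/\epsilon)$ if $\Prop = \MST$; and \\
(c) $n^{k} \cdot \poly(|G|, k, 1/\epsilon)$ if $\Prop$ is
distance-cumulative. \\
In particular, there is an FPRAS for $k = O(\log |G|)$ in case (a), and for
$k = O(\log |G| / \log\log |G|)$ in case (b).
\end{gtheorem}

Part (c) contains the theorem of \cite{EKS11}.
One would like to go further and have a single scheme, polynomial in $k$, for
the whole family.
The next theorem, proved in Section~\ref{section:Hardness}, rules this out, and
shows that the dependence on $k$ in parts (a) and (c) has the right form.

\begin{gtheorem} \label{gtheorem:Lower}
(a) Assume the randomized Gap Exponential Time Hypothesis (Gap-ETH), and let
$\Prop$ be $\diam$ or $\rad$.
For some $\delta > 0$, no randomized algorithm approximates $\Ex[X^k]$ within a
factor of $2$ in time $2^{\delta k} \poly(|G|)$.
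Moreover, if $K(x) = \omega(\log x)$, then there is no FPRAS for the range
$k \leq K(|G|)$. \\
(b) For each of $\diam$, $\rad$, and $\MST$, it is NP-hard to approximate
$\Ex[X^k]$ within a factor of $2$ when $k$ is given in unary.
For $\diam$ and $\rad$, it is also NP-hard to approximate $\Var[X]$ within a
factor of $2$. \\
(c) Fix $k \geq 5$.
Suppose that a randomized algorithm approximates $\Ex[X^k]$ within a factor of
$2$ for every efficiently calculated distance-cumulative property of graphs
with designated vertices, and accesses the property only by evaluating it.
Then it makes at least $n^{k/32 - 2}$ evaluations in the worst case, for
infinitely many $n$.
\end{gtheorem}

The statement about the variance explains why the method of \cite{EKS11} does
not extend to central moments, a limitation noted in its conclusions.
For $\MST$ our upper and lower bounds do not match; see
Section~\ref{section:Conclusions}.
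No attempt was made to optimize constants.

\paragraph{Related work.}
The closest work is \cite{EKS11}, and we know of no later improvement in the
range of $k$.
Its sliding window covers weights that differ by a factor of about
$n^2/\epsilon$.
After taking $k^{\text{th}}$ powers this factor is $(n^2/\epsilon)^k$, and it
enters the run-time.
Expectations of related quantities over random point sets were studied by
Kamousi, Chan, and Suri \cite{KCS11} and by Huang \& Li \cite{HL15}, who also
condition on events that determine the scale of the answer.

Like \cite{EKS11}, we rely on Karger's FPRAS \cite{Karg99} for the probability
that a network with independently failing edges becomes disconnected.
That problem now has an almost linear time algorithm for a common failure
probability \cite{CLP25} and an FPRAS on hypergraphs \cite{Zheng26}.
In contrast, Feng, Fu, and Guo \cite{FFG26} show that approximating the
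probability that two given vertices become disconnected is \#BIS-hard.
Upper tail bounds for the number of components appear in \cite{Karg99} and in
the work of Harris \& Srinivasan \cite{HS18}.
They are expressed through the minimum cut and are effective in highly reliable
networks.
Our Theorem~\ref{theorem:Components} is expressed through the mean and applies
to every network.

Our inequality for decision trees is an adaptive counterpart of Finner's
generalized H\"older inequality \cite{Finn92} (see also \cite{GLSS15}), in
which the variables read by each function are fixed in advance.
The van den Berg--Kesten inequality \cite{BK85} allows witnesses that depend on
the input, but requires them to be disjoint.
Other inequalities for decision trees are given by Gladkov \cite{Glad24}.

\paragraph{Techniques.}
The algorithm is the same in all three parts of Theorem~\ref{gtheorem:Upper}.
Let $B$ be the smallest $t$ such that the edges of weight at most $t$ connect
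the graph.
We split $\Ex[X^k]$ according to the value $t$ of $B$, and estimate each part
by sampling, approximately, conditioned on $B \geq t$.
The number of samples is governed by $\Ex[X^{2k} \Ind_{B \leq t}]$.
The inequality $X \leq nB$ gives part (c) at once.
To do better, we must show that $X$ is very unlikely to be much larger than
both $B$ and $\Ex[X^k]^{1/k}$.

If $B \leq t$ and the diameter is at least $3jt$, then the graph contains $j$
disjoint balls of radius $t$.
Each of them certifies that the diameter is at least $t$, which is a rare event
when $t$ is large.
These certificates are not disjoint, since a heavy edge may touch two balls,
and the edges they use are not known in advance.
In Section~\ref{section:Trees} we show that their probabilities multiply
nevertheless, up to a constant factor in the exponent.
The proof explores the balls in a random order, a device familiar from
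Radhakrishnan's proof of Br\'egman's theorem \cite{Radh97}.
It bets on the rare event for the early balls and \emph{against} it for the
late ones.
The stakes are chosen so that an edge earns the same on average whether or not
it is shared.

For $\MST$ we also need a tail bound on the number of components when that
number is typically large.
We derive it from the fluctuation argument of Aizenman, Kesten, and Newman
\cite{AKN87}, using the freedom to weight the edges that was exploited by
Hutchcroft \cite{Hutc21}.

\section{Preliminaries}
\label{section:Preliminaries}

\paragraph{Moments and the bottleneck.}
Write $\|Z\|_p = \Ex[|Z|^p]^{1/p}$ and $M = \|X\|_k$.
Markov's inequality gives
\begin{equation} \label{equation:Markov}
\Prob(X \geq t) \leq (M/t)^k \qquad \text{for all } t > 0 ~ .
\end{equation}
If $M = 0$, then our estimator is identically zero, so the analysis assumes
$M > 0$.
The algorithm does not need to know $M$.

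For $t \geq 0$, let $G_t$ be the spanning subgraph formed by the edges of
weight at most $t$.
The \emph{bottleneck} $B$ is the least $t$ for which $G_t$ is connected.
It is always a phase of some edge.

\begin{observation} \label{observation:Sandwich}
If $\Prop$ is distance-cumulative, then $B \leq X \leq (n - 1) B$.
\end{observation}
\begin{proof}
Lowering the weights on a spanning tree of $G_B$ to zero makes $\Prop$ vanish
by (R6), so $X \leq (n - 1) B$ by (R2).
For the other bound, assume $B > 0$ and lower all weights smaller than $B$ to
zero.
The property does not increase by (R2) and remains positive by (R6).
Eliminate the edges of weight zero using (R3) and (R4).
All remaining weights are at least $B$, and (R5) applies.
\end{proof}

\paragraph{Network unreliability.}
We use the following result as a black box.

\begin{theorem}[Karger \cite{Karg99}] \label{theorem:Karger}
Suppose that the edges of a graph fail independently, each with its own given
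rational probability.
The probability that the graph becomes disconnected can be estimated within
relative error $\eta$, with failure probability $\hat{\eta}$, in time
polynomial in the input length, $1/\eta$, and $\log(1/\hat{\eta})$.
\end{theorem}

\paragraph{Decision trees.}
A \emph{decision tree} queries edge weights one at a time, choosing each query
according to the earlier answers and never repeating a query.
At the end it accepts or rejects.
Given the earlier answers, a newly queried weight has its original
distribution.
Induction on the depth of the tree therefore yields the following.

\begin{observation} \label{observation:Product}
Suppose that each query of a decision tree produces a non-negative factor,
determined by the answers up to and including that query, whose expectation
given the earlier answers is at most $1$.
Then the product of all the factors has expectation at most $1$.
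\end{observation}

An edge \emph{touches} a vertex set $U$ if at least one of its endpoints is in
$U$.

\section{An approximation scheme for tame properties}
\label{section:Scheme}
Fix $G$ and $k$.
We say that $X$ is \emph{$\Gamma$-tame}, where $\Gamma \geq 1$, if $B \leq X$
always holds and
\begin{equation} \label{equation:Tame}
\Ex[X^{2k} \Ind_{B \leq t}] \leq \Gamma \, t^k M^k
\qquad \text{for all } t \geq M ~ .
\end{equation}

\begin{theorem} \label{theorem:Scheme}
Let $\Prop$ be efficiently calculated.
Given $\Gamma$ such that $X$ is $\Gamma$-tame, one can approximate $\Ex[X^k]$
within relative error $\epsilon$, with probability at least $3/4$, in time
$\Gamma \cdot \poly(|G|, k, 1/\epsilon, \log \Gamma)$.
\end{theorem}

By Observation~\ref{observation:Sandwich}, a distance-cumulative property
satisfies $X^{2k} \Ind_{B \leq t} \leq (nt)^k X^k$, and so is $n^k$-tame.
Thus Theorem~\ref{theorem:Scheme} implies Theorem~\ref{gtheorem:Upper}(c).

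\paragraph{Procedure \texttt{Sample}.}
For a phase $t$, let $u_t = \Prob(B \geq t)$.
Write $P(w)$ for the probability of the weight assignment $w$.
The following lemma is an instance of the reduction from sampling to counting
\cite{JVV86}.\footnote{
We allow random choices with rational probabilities.
Simulating them by fair bits adds less than $1/16$ to the total failure
probability, at a polynomial cost per choice.}

\begin{lemma} \label{lemma:Sample}
There is a polynomial time procedure with a random seed such that, with
probability at least $7/8$ over the seed, the following holds for all phases
$t$.
The procedure decides whether $u_t > 0$.
If so, each call returns an independent sample $w$ from a distribution $Q_t$,
together with the number $Q_t(w)$.
Moreover, $Q_t(w) \geq P(w) / (2 u_t)$ for every $w$ with $B(w) \geq t$.
\end{lemma}
\begin{proof}
Order the edges.
For an assignment $\sigma$ of phases to an initial segment of the edges, let
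$u_t(\sigma) = \Prob(B \geq t \mid \sigma)$.
This is a disconnection probability, where an edge fails if its weight is at
least $t$.
There are at most $8^{|G|}$ pairs $(t, \sigma)$.
Theorem~\ref{theorem:Karger} gives an estimate $\hat{u}_t(\sigma)$ that is
within a factor $\exp(1/(4m))$ of $u_t(\sigma)$, except with probability
$8^{-|G| - 1}$.
Use the seed as the random string for all of these estimates.
By the union bound, with probability at least $7/8$ all of them are accurate.
In particular, they vanish exactly when the true values do.

Fix such a seed and draw the weights in order.
Having drawn $\sigma$, give the next edge $e$ the phase $x$ with probability
proportional to $\Prob(w(e) = x) \, \hat{u}_t(\sigma x)$.
As $\sum_x \Prob(w(e) = x) \, u_t(\sigma x) = u_t(\sigma)$, this probability is
at least
$$
\exp(-1/(2m)) \cdot \Prob(w(e) = x) \cdot u_t(\sigma x) / u_t(\sigma) ~ .
$$
The number $Q_t(w)$ is the product of the $m$ probabilities used.
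If $B(w) \geq t$, then $u_t(w) = 1$, and the product of the lower bounds
telescopes to $\exp(-1/2) P(w) / u_t$.
\end{proof}

\paragraph{The estimator.}
We now prove Theorem~\ref{theorem:Scheme}.
Condition on a seed for which Lemma~\ref{lemma:Sample} holds.
For each distinct phase $t$ with $u_t > 0$, independently draw $w_t$ from
$Q_t$, and set
$$
Z = \sum_t Z_t ~ , \qquad
Z_t = X(w_t)^k \cdot \Ind_{B(w_t) = t} \cdot \frac{P(w_t)}{Q_t(w_t)} ~ .
$$
Then $\Ex[Z] = \sum_t \Ex[X^k \Ind_{B = t}] = M^k$, and
$\Ex[Z_t^2] \leq 2 u_t \Ex[X^{2k} \Ind_{B = t}]$.

If $t \geq M$, then $u_t \leq (M/t)^k$ by (\ref{equation:Markov}), since
$B \leq X$.
Hence (\ref{equation:Tame}) gives $\Ex[Z_t^2] \leq 2 \Gamma M^{2k}$.
If $t < M$, the same bound follows from $u_t \leq 1$ and (\ref{equation:Tame})
at the point $M$.
Thus $\Var[Z] \leq 2 |G| \Gamma M^{2k}$.
By Chebyshev's inequality, the average of
$\lceil 128 |G| \Gamma / \epsilon^2 \rceil$ independent copies of $Z$ has
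relative error at most $\epsilon / 2$, except with probability $1/16$.
To keep the numbers short, round each copy to a dyadic rational with relative
error at most $\epsilon / 4$ before adding.
The copies are non-negative, so the total relative error is at most $\epsilon$.
Theorem~\ref{theorem:Scheme} follows.

\section{Decision trees with small overlap}
\label{section:Trees}
This section establishes the inequality behind parts (a) and (b) of
Theorem~\ref{gtheorem:Upper}.
It holds for any independent variables with finite support.

\begin{theorem} \label{theorem:Trees}
Let $T_1, \dots, T_j$ be decision trees with acceptance probabilities
$\rho_1, \dots, \rho_j$.
Let $\mathcal{A}$ be the event that all of them accept and no edge is queried
by more than two of them.
Then
$$
\Prob(\mathcal{A}) \leq (\rho_1 \cdots \rho_j)^{1/16} ~ .
$$
\end{theorem}

Note that nothing is assumed about the overlap outside $\mathcal{A}$.

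\begin{proof}
We may assume that every $\rho_i$ is positive.
For a node $z$ of one of the trees, let $a(z)$ be the probability that this
tree accepts when started at $z$.
Suppose that $z$ queries the edge $e$, and let $z_x$ be the child reached when
$w(e) = x$.
Define the following functions of $w(e)$:
$$
r_z = \frac{a(z_{w(e)})}{a(z)} ~ , \qquad
y_z = \ln \frac{1 + r_z}{2} ~ ,
$$
with $r_z = 1$ if $a(z) = 0$.
Since $\Ex[r_z] = 1$, we have $\Ex[\exp(y_z)] = 1$.
Also $y_z \geq -\ln 2$, and $y_z \geq \frac{1}{2} \ln r_z$ by the inequality of
arithmetic and geometric means.
The factors $r_z$ along an accepting path of $T_i$ multiply to $1/\rho_i$, so
on such a path
\begin{equation} \label{equation:Path}
\sum_z y_z \geq \frac{1}{2} \ln \frac{1}{\rho_i} ~ .
\end{equation}

Put $d_z = -\Ex[y_z] = \Ex[\exp(y_z) - 1 - y_z] \geq 0$.
We claim that
\begin{equation} \label{equation:Bet}
\Ex\left[ \exp\left( \lambda (y_z + d_z) - 2 \lambda^2 d_z \right) \right]
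\leq 1
\qquad \text{for all } \lambda \in [-1, 1] ~ .
\end{equation}
The function
$g(y) = (\exp(y) - 1 - y) / y^2 = \int_0^1 (1 - s) \exp(sy) \, ds$ is positive
and increasing.
Hence $g(\lambda y) \leq g(y)$ for $y \geq 0$.
For $-\ln 2 \leq y < 0$ we have $g(\lambda y) \leq g(\ln 2) < 0.64$ and
$g(y) \geq g(-\ln 2) > 0.4$.
In both cases $g(\lambda y) \leq 2 g(y)$, and therefore
$$
\Ex[\exp(\lambda y_z)]
= 1 - \lambda d_z + \lambda^2 \Ex[y_z^2 \, g(\lambda y_z)]
\leq 1 - \lambda d_z + 2 \lambda^2 d_z
\leq \exp(-\lambda d_z + 2 \lambda^2 d_z) ~ .
$$
This proves (\ref{equation:Bet}).

Draw labels $\alpha_1, \dots, \alpha_j$ uniformly from $[0, 1]$, independently
of each other and of the weights.
Run the trees one after another on the same weights, in increasing order of
their labels.
A query is \emph{fresh} if no earlier tree has queried the same edge.
Let $\lambda(\alpha) = (2 - 3\alpha)/4$ and
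$$
Y = \sum_{i = 1}^{j} \; \sum_{z \text{ a fresh query of } T_i}
\left( \lambda(\alpha_i) (y_z + d_z) - 2 \lambda(\alpha_i)^2 d_z \right) ~ .
$$
For fixed labels, the fresh queries form a single decision tree.
By (\ref{equation:Bet}) and Observation~\ref{observation:Product}, we get
$\Ex[\exp(Y)] \leq 1$.

Now fix weights in $\mathcal{A}$ and average over the labels instead.
The path followed by each tree does not depend on the labels.
Given $\alpha_i$, a query of $T_i$ is fresh with probability $1$ if no other
tree queries that edge, and with probability $1 - \alpha_i$ otherwise.
The function $\lambda$ was chosen so that
$$
\int_0^1 \lambda(\alpha) \, d\alpha
= \int_0^1 \lambda(\alpha) (1 - \alpha) \, d\alpha
= 2 \int_0^1 \lambda(\alpha)^2 \, d\alpha
= \frac{1}{8} ~ .
$$
In either case, then, the expected contribution of the query $z$ to $Y$ is at
least $(y_z + d_z)/8 - d_z/8 = y_z/8$.
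By (\ref{equation:Path}), the average of $Y$ over the labels is at least
$\frac{1}{16} \sum_i \ln(1/\rho_i)$.
Jensen's inequality now gives
$1 \geq \Ex[\exp(Y)] \geq \Prob(\mathcal{A}) (\rho_1 \cdots \rho_j)^{-1/16}$.
\end{proof}

We apply the theorem through the following corollary.

\begin{corollary} \label{corollary:Regions}
Let $\rho \leq \exp(-k) \, n^{-32}$.
Suppose that each vertex $v$ has a decision tree $T_v$ that accepts with
probability at most $\rho$ and queries only edges touching a vertex set $U_v$,
which may depend on the weights.
Let $W \geq 0$ be a random variable such that, for every integer $j \geq 64$,
the event $W \geq j$ implies that there are $j$ vertices whose trees accept and
whose sets $U_v$ are pairwise disjoint.
Then $\Ex[W^{2k} \Ind_{W \geq 64}] \leq 10^{6k} \rho$.
\end{corollary}
\begin{proof}
An edge touches at most two of any family of disjoint sets.
Theorem~\ref{theorem:Trees} and a union bound over the $j$ vertices give, for
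$j \geq 64$,
$$
\Prob(W \geq j) \leq n^j \rho^{j/16} \leq \rho^{j/32}
\leq \rho \cdot \rho^{j/64} \leq \rho \exp(-jk/64) ~ .
$$
Consequently,
$$
\Ex[W^{2k} \Ind_{W \geq 64}]
\leq \rho \sum_{j \geq 64} \left( (j + 1)^2 \exp(-j/64) \right)^k
\leq \rho \Big( \sum_{j \geq 0} (j + 1)^2 \exp(-j/64) \Big)^k ~ .
$$
The last sum is at most $2 (1 - \exp(-1/64))^{-3} \leq 2 \cdot 65^3 < 10^6$.
\end{proof}

In the next two sections we take $\rho = (M/t)^k$.
The condition on $\rho$ then says that $t$ is at least
$$
t_0 = \eu \, n^{32/k} M ~ .
$$
Passing from $M$ to $t_0$ is affordable because $(t_0/M)^k = \eu^k n^{32}$.

\section{Diameter-like properties}
\label{section:Diameter}
After multiplying a diameter-like property by a fixed integer, we may assume
that $\diam \leq \Prop \leq c \cdot \diam$ for a constant $c \geq 1$.
Theorem~\ref{gtheorem:Upper}(a) then follows from Theorem~\ref{theorem:Scheme}
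and the next statement.

\begin{theorem} \label{theorem:Diameter}
If $\diam \leq \Prop \leq c \cdot \diam$, then $X$ is $\Gamma$-tame with
$\Gamma = (3 \cdot 10^7 c^2)^k \, n^{32}$.
\end{theorem}
\begin{proof}
Every edge on a shortest path has weight at most the diameter, so
$B \leq \diam(G) \leq X$.

Consider first some $t \geq t_0$.
Let $U_v = \{ u \mid \dist(v, u) < t \}$.
Dijkstra's algorithm finds $U_v$ while querying only edges that touch it.
Let $T_v$ do so, and accept if $U_v \neq V$.
Acceptance implies $X \geq t$, so by (\ref{equation:Markov}) it has probability
at most $\rho = (M/t)^k$.

Put $W = \Ind_{B \leq t} \cdot \diam(G) / (3t)$, and suppose that
$W \geq j \geq 64$.
Then $G_t$ is connected and there are vertices $x, y$ with
$\dist(x, y) \geq 3jt$.
(Distances are always measured in $G$.)
Follow a path from $x$ to $y$ in $G_t$.
For $1 \leq i \leq j$, let $v_i$ be the first vertex on it at distance at least
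$3it$ from $x$.
Each step changes the distance from $x$ by at most $t$, so
$3it \leq \dist(x, v_i) < (3i + 1) t$.
Hence the $v_i$ are at distance more than $2t$ from each other.
The sets $U_{v_i}$ are therefore pairwise disjoint.
As they are non-empty, none of them is $V$, and all $j$ trees accept.
So Corollary~\ref{corollary:Regions} applies to $W$.

On the event $B \leq t$ we have $X \leq 3ctW$.
Treating the cases $W < 64$ and $W \geq 64$ separately, we obtain
$$
\Ex[X^{2k} \Ind_{B \leq t}]
\leq (192 c t)^k \, \Ex[X^k] + (3ct)^{2k} \cdot 10^{6k} (M/t)^k
\leq (10^7 c^2)^k \, t^k M^k ~ .
$$
Finally, let $M \leq t < t_0$.
The left side is at most its value at $t_0$, and
$t_0^k \leq \eu^k n^{32} t^k$.
This gives (\ref{equation:Tame}) for all $t \geq M$.
\end{proof}

\section{Minimum spanning trees}
\label{section:Mst}
Let $H_m = 1 + 1/2 + \dots + 1/m$ and $L = 32 H_m \ln n$.
Note that $L > 22$.

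\begin{theorem} \label{theorem:Mst}
If $\Prop = \MST$, then $X$ is $\Gamma$-tame with
$\Gamma = (111 \, k L)^{2k} \, n^{64}$.
\end{theorem}

We have $L = O(\ln^2 |G|)$ and $(\ln |G|)^{4k} \leq (4k)! \cdot |G|$.
Thus $\Gamma \leq k^{O(k)} \poly(|G|)$, and Theorem~\ref{gtheorem:Upper}(b)
follows.

\paragraph{The number of components.}
Let each edge $e$ be \emph{open} with probability $q_e \in [0, 1]$ and
\emph{closed} with probability $p_e = 1 - q_e$, independently.
Let $\kappa$ be the number of components of the spanning subgraph formed by the
open edges.
The main step is the following tail bound.

\begin{theorem} \label{theorem:Components}
We have $\Ex[\exp(\kappa / L)] \leq \exp(2 \Ex[\kappa] / L)$.
Consequently, $\|\kappa\|_p \leq 2 \Ex[\kappa] + pL$ for every integer
$p \geq 1$.
\end{theorem}

Let $I_e$ be the probability that the endpoints of $e$ are not joined by an
open path avoiding $e$.
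Forcing $e$ to be closed rather than open raises $\Ex[\kappa]$ by exactly
$I_e$.

\begin{lemma} \label{lemma:Influences}
$\sum_{e} p_e q_e I_e^2 \leq 8 \ln n \cdot \Ex[\kappa]$.
\end{lemma}
\begin{proof}
Let $\xi_e = I_e (q_e - \Ind_{e \text{ is open}})$.
This variable lies in $[-1, 1]$ and has mean $0$ and variance
$v_e = p_e q_e I_e^2$.
Since $\exp(y) \leq 1 + y + y^2$ on $[-1, 1]$,
\begin{equation} \label{equation:Mgf}
\Ex[\exp(\theta \xi_e)] \leq 1 + \theta^2 v_e
\qquad \text{for } 0 \leq \theta \leq 1 ~ .
\end{equation}
Write $A = \sum_e v_e$, and for $U \subseteq V$ put
$Y(U) = \sum_{e \text{ touching } U} (\xi_e / 4 - v_e / 16)$.

The component $C_v$ of a vertex $v$ can be found by a decision tree that
queries exactly the edges touching $C_v$.
By (\ref{equation:Mgf}) and Observation~\ref{observation:Product}, we have
$\Ex[\exp(Y(C_v))] \leq 1$.
Summing over $v$ gives $\Ex \sum_C \exp(Y(C)) \leq n$, where $C$ ranges over
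the components.
As $y \leq \ln n - 1 + \exp(y)/n$ for all real $y$, and $\kappa \geq 1$,
\begin{equation} \label{equation:SumY}
\Ex \sum_C Y(C) \leq (\ln n - 1) \Ex[\kappa] + 1 \leq \ln n \cdot \Ex[\kappa]
~ .
\end{equation}

In $\sum_C Y(C)$, an edge is counted twice if its endpoints lie in different
components, and once otherwise.
The former event has probability $p_e I_e$, and on it $\xi_e = q_e I_e$.
Since $\Ex[\xi_e] = 0$, the terms $\xi_e / 4$ contribute exactly $A/4$ to the
expectation.
The terms $v_e / 16$ add up to at most $A/8$.
So the left side of (\ref{equation:SumY}) is at least $A/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Components}]
Reveal the states of the edges in a uniformly random order.
Let $\mathcal{F}_i$ record the first $i$ edges and their states, and let
$F_i = \Ex[\kappa \mid \mathcal{F}_i]$.
Conditioning on $\mathcal{F}_i$ amounts to setting $q_e \in \{0, 1\}$ for the
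revealed edges.
If the next edge is $e$, then $F_{i + 1} - F_i$ is the variable $\xi_e$ of this
conditioned model.
The next edge is uniform among $m - i$ candidates, so (\ref{equation:Mgf}) and
Lemma~\ref{lemma:Influences} yield, for $0 \leq \theta \leq 1$,
$$
\Ex[\exp(\theta F_{i + 1}) \mid \mathcal{F}_i]
\leq \exp(\theta F_i) \left( 1 + \frac{8 \theta^2 F_i \ln n}{m - i} \right)
\leq \exp\left( \Big( \theta + \frac{8 \theta^2 \ln n}{m - i} \Big) F_i \right)
~ .
$$
Define $\theta_m = 1/L$ and
$\theta_i = \theta_{i + 1} + 8 \theta_{i + 1}^2 \ln n / (m - i)$.
Downward induction gives
$\theta_i \leq 1/L + 8 (2/L)^2 H_m \ln n = 2/L < 1$ for all $i$.
Therefore $\Ex[\exp(\theta_i F_i)]$ is non-increasing in $i$.
As $F_m = \kappa$ and $F_0 = \Ex[\kappa]$, the first assertion follows.

It implies that $\Prob(\kappa \geq 2 \Ex[\kappa] + yL) \leq \exp(-y)$ for
$y \geq 0$.
The positive part of $\kappa - 2 \Ex[\kappa]$ thus has $p$-norm at most
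$L (p!)^{1/p} \leq pL$.
\end{proof}

\paragraph{Integrating over the thresholds.}
We now prove Theorem~\ref{theorem:Mst}.
Clearly $B \leq X$.
Let $\kappa_s$ be the number of components of $G_s$.
A minimum spanning tree has exactly $\kappa_s - 1$ edges of weight greater than
$s$, so $X = \int_0^B (\kappa_s - 1) \, ds$, and $\kappa_s = 1$ for $s \geq B$.
By Minkowski's inequality,
\begin{equation} \label{equation:Minkowski}
\| X \Ind_{B \leq t} \|_{2k} \leq \int_0^t \| \kappa_s - 1 \|_{2k} \, ds ~ .
\end{equation}
For the thresholds below $t_0$, Theorem~\ref{theorem:Components} and
$\Ex[X] \leq M \leq t_0$ give
$$
\int_0^{t_0} \| \kappa_s - 1 \|_{2k} \, ds
\leq \int_0^{t_0} \left( 2 \Ex[\kappa_s - 1] + 2 + 2kL \right) ds
\leq 2 \Ex[X] + 3 k L t_0
\leq 4 k L t_0 ~ .
$$

For $s \geq t_0$, let $U_v$ be the component of $v$ in $G_s$.
Let $T_v$ explore $U_v$ and accept if $U_v \neq V$.
It accepts with probability $\Prob(\kappa_s > 1) = \Prob(B > s) \leq (M/s)^k$.
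Corollary~\ref{corollary:Regions} applies with $W = \kappa_s - 1$, and so
$$
\Ex[(\kappa_s - 1)^{2k}]
\leq (64^{2k} + 10^{6k}) (M/s)^k
\leq 1100^{2k} (M/s)^k ~ .
$$
That is, $\| \kappa_s - 1 \|_{2k} \leq 1100 \sqrt{M/s}$.
Substituting both bounds in (\ref{equation:Minkowski}), we get for all
$t \geq M$
$$
\| X \Ind_{B \leq t} \|_{2k}
\leq 4 k L t_0 + 2200 \sqrt{Mt}
\leq 111 \, k L \, n^{32/k} \sqrt{Mt} ~ .
$$
Raising this to the power $2k$ proves Theorem~\ref{theorem:Mst}.

\section{Hardness}
\label{section:Hardness}
This section proves Theorem~\ref{gtheorem:Lower}.
In \emph{$\gamma$-gap 3SAT}, one is given a 3-CNF formula with $q$ clauses and
must tell whether it is satisfiable or no assignment satisfies more than
$(1 - \gamma) q$ clauses.
By the PCP theorem \cite{ALMSS98}, this is NP-hard for some $0 < \gamma < 1$.
Randomized Gap-ETH \cite{Dinu16, MR17} asserts that, for some $0 < \gamma < 1$
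and $\delta_0 > 0$, no randomized algorithm solves it in time
$O(2^{\delta_0 q})$.

\paragraph{Diameter and radius.}
Given a formula, form the usual graph $H$ on its $3q$ occurrences of literals,
repeating a literal if a clause is short.
Two occurrences are adjacent if they lie in the same clause or contradict each
other.
The size of a largest independent set of $H$ equals the largest number of
simultaneously satisfiable clauses.
Coloring an occurrence by its sign and its position in the clause gives a
proper coloring $\chi$ of $H$ with colors $1, \dots, 6$.

The following construction is in the spirit of the reduction from vertex cover
to length-bounded cuts \cite{BEH10}.
Take vertices $s$, $t$, and $a_i, b_i$ for each vertex $i$ of $H$, and assign
them the heights
$$
h(s) = 0 ~ , \quad h(a_i) = 3 \chi(i) ~ , \quad h(b_i) = 3 \chi(i) + 1 ~ ,
\quad h(t) = 22 ~ .
$$
Add the edges $s a_i$ and $b_i t$ for all $i$, and $b_i a_j$ for every edge
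$ij$ of $H$ with $\chi(i) < \chi(j)$.
Each of these \emph{ascending} edges has a fixed weight, equal to the
difference between the heights of its endpoints.
Add an edge $st$ of weight $21$.
The only random edges are the edges $a_i b_i$.
Each has weight $2$ with probability $p = 2^{-b}$, where
$b = \lceil 4/\gamma \rceil$, and weight $0$ otherwise.
Finally, add three vertices $s'$, $t'$, $z$, edges $s s'$ and $t t'$ of weight
$100$, and edges $zs$ and $zt$ of weight $120$.
The designated vertex is $s'$.

Let $\mathcal{I}$ be the event that $\{ i \mid w(a_i b_i) = 0 \}$ is an
independent set of $H$.

\begin{lemma} \label{lemma:Gadget}
In this RW graph, $\diam = \rad = 220 + \Ind_{\mathcal{I}}$.
\end{lemma}
\begin{proof}
If $\mathcal{I}$ fails, then some path $s, a_i, b_i, a_j, b_j, t$ has length
$20$.
Suppose that $\mathcal{I}$ holds.
Set $\ell(s) = 0$ and $\ell(t) = 1$.
Set $(\ell(a_i), \ell(b_i)) = (0, 1)$ if $w(a_i b_i) = 0$, and
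$(\ell(a_i), \ell(b_i)) = (1, 0)$ otherwise.
By independence, $\ell$ never decreases along an ascending edge.
Hence $h - \ell$ changes across each ascending edge by at most its weight.
Across $st$ and each $a_i b_i$ it changes by exactly the weight.
The path through $z$ has length $240$, so $\dist(s, t) = 21$.

Every $a_i$ and $b_i$ is within distance $20$ of both $s$ and $t$.
Thus $\dist(s', t') = 200 + \dist(s, t)$ and
$\dist(s', z) = \dist(t', z) = 220$, while all other distances are below $200$.
\end{proof}

If the formula is satisfiable, then $\Prob(\mathcal{I}) \geq p^{2q}$, since it
suffices that the $2q$ random edges outside a fixed independent set of size $q$
have weight $2$.
If at most $(1 - \gamma) q$ clauses can be satisfied, then
$$
\Prob(\mathcal{I}) \leq 2^{3q} p^{(2 + \gamma) q} \leq 2^{-q} p^{2q} ~ .
$$
Choose $k = 221 (2b + 1) q$, so that $(220/221)^k \leq 2^{-q} p^{2q}$.
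By Lemma~\ref{lemma:Gadget},
$$
\Prob(\mathcal{I}) \leq \Ex[X^k] / 221^k
\leq \Prob(\mathcal{I}) + 2^{-q} p^{2q} ~ .
$$
The values of $\Ex[X^k]$ in the two cases are therefore separated by a factor
of at least $2^{q - 1}$.
The same holds for $\Var[X] = \Prob(\mathcal{I}) (1 - \Prob(\mathcal{I}))$,
because a single clause already forces $\Prob(\mathcal{I}) \leq 3p^2 < 1/2$.
For $q \geq 4$, a factor $2$ approximation of either quantity solves
$\gamma$-gap 3SAT.
Since $k = O(q)$ and $|G| = \poly(q)$, this proves
Theorem~\ref{gtheorem:Lower}(b) for $\diam$ and $\rad$, and the first assertion
of Theorem~\ref{gtheorem:Lower}(a).

For the second assertion, suppose that an FPRAS for the range $k \leq K(|G|)$
runs in time $|G|^c$ when $\epsilon = 1/2$.
Pad the graph with copies of the edge $st$ until
$|G| \geq 2^{\delta_0 q / (2c)}$.
As $K(x) = \omega(\log x)$, we have $k \leq K(|G|)$ for all large $q$.
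The FPRAS then solves $\gamma$-gap 3SAT in time $O(2^{\delta_0 q})$, contrary
to Gap-ETH.

\paragraph{Minimum spanning trees.}
We adapt the reduction from the clique problem to minimum multiway partitions
\cite{GH94}, using the order $k$ to select the number of parts.
Let $H$ be a simple graph on $N$ vertices and let $2 \leq r \leq N$.
Let $f(S)$ be the number of edges of $H$ inside $S$, and let
$f_r = \max_{|S| = r} f(S)$.
Computing $f_r$ is NP-hard.

Obtain $G$ by joining a new vertex $o$ to all vertices of $H$, and let $m$ be
the number of edges of $G$.
Put $D = 6 N^3$, $p = 2^{-(m + 4)}$, and $\beta = \ln(1/p)$.
Give the edges of $H$ cost $c(e) = 1$, and the edge $ov$ cost
$D - \deg_H(v)$.
The weight of $e$ is $1$ with probability $p^{c(e)}$ and $0$ otherwise.
Choose an integer $k$ with $\beta D r \leq k \leq \beta D r + 2$.
For $F \subseteq E$, let $c(F)$ be its total cost, and let $X(F)$ be the value
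of $\MST$ when $F$ is the set of edges of weight $1$.
This is one less than the number of components of $G - F$.

\begin{lemma} \label{lemma:Clique}
The maximum of $X(F)^k p^{c(F)}$ over all $F \subseteq E$ is
$Z^* = r^k p^{Dr - f_r}$.
\end{lemma}
\begin{proof}
If $F$ consists of the edges touching an $r$-set $S$ of vertices of $H$, then
$X(F) = r$ and $c(F) = Dr - f(S)$.
So the value $Z^*$ is attained.

Consider any $F$ with $x = X(F) \geq 1$.
Let $S$ be the set of vertices separated from $o$ in $G - F$, and let
$j = |S| \geq x$.
If $x = j = r$, then $F$ contains all edges touching $S$, and its value is at
most $Z^*$.
In all other cases we use only that $F$ contains the edges leaving $S$, whence
$c(F) \geq Dj - 2 f(S) \geq Dj - N^2$.
This gives
$$
\ln \frac{x^k p^{c(F)}}{r^k p^{Dr}}
\leq \beta D \left[ r \ln \frac{x}{r} - (x - r) - (j - x) \right]
+ 2 \ln N + \beta N^2 ~ .
$$
The concave function $r \ln(x/r) - (x - r)$ vanishes at $x = r$ and is at most
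$-1/(3r)$ at $x = r \pm 1$.
Since $x \neq r$ or $j > x$, the bracket is at most $-1/(3N)$.
The right side is then at most $2 \ln N - \beta N^2 < 0$.
\end{proof}

As $mp \leq 1/2$, the probability that the edges of weight $1$ are exactly
those of $F$ lies between $p^{c(F)}/2$ and $p^{c(F)}$.
Hence $Z^*/2 \leq \Ex[X^k] \leq 2^m Z^*$.
Increasing $f_r$ by one multiplies $Z^*$ by $2^{m + 4}$, so a factor $2$
approximation of $\Ex[X^k]$ determines $f_r$.
Both $k$ and $|G|$ are polynomial in $N$.
This completes the proof of Theorem~\ref{gtheorem:Lower}(b).

\paragraph{General distance-cumulative properties.}
Fix $k \geq 5$ and let $N$ be a large multiple of $128$.
Consider graphs with designated vertices named $0, 1, \dots, N$.
A vertex may have several names, and contraction merges the names of the
endpoints.
Let $J_s$ be the set of names $i \geq 1$ whose component in $G_s$ contains no
other name.
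Put
$$
\Lambda = \left\lceil \sqrt{k N \ln N} \right\rceil ~ , \qquad
a = N/2 + \Lambda ~ , \qquad
b = N/128 + \Lambda/32 ~ ,
$$
and for $S \subseteq \{1, \dots, N\}$ define
$$
\Prop_S(G) = \int_0^\infty \max\left\{
\Ind_{G_s \text{ is disconnected}} \, , \;
\frac{|J_s| - a}{2} \, , \;
\frac{|J_s \cap S| - b}{2} \right\} ds ~ .
$$
This property is efficiently calculated, and (R1), (R3), and (R4) are immediate.
The integrand is $0$ when $G_s$ is connected and at least $1$ otherwise, which
gives (R5) and (R6).
Deleting an edge from $G_s$ adds at most two names to $J_s$ and removes none.
It therefore raises the integrand by an amount in $[0, 1]$, which gives (R2).

The input is the star with center $0$ and leaves $1, \dots, N$, each edge
having weight $0$ or $1$ with probability $1/2$.
Here $J_0$ is a uniformly random set of leaves, and $X_S = \Prop_S(G)$ is the
value of the integrand at $s = 0$.
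By Hoeffding's inequality \cite{Hoef63},
$$
\Ex[X_\emptyset^k] \leq 1 + N^k \Prob(|J_0| > a) \leq 1 + N^k N^{-2k} \leq 2
~ .
$$
Now let $|S| = N' = N/64$, and put
$x = \lceil \Lambda/32 + 2\sqrt{N} \rceil$.
The standard entropy bound on binomial coefficients gives
$$
\Prob(|J_0 \cap S| = N'/2 + x)
\geq \frac{\exp(-4x^2/N')}{N' + 1}
= N^{-k/4 - 1 - o(1)} ~ .
$$
On this event $X_S \geq \sqrt{N}$.
Thus $\Ex[X_S^k] \geq N^{k/4 - 1 - o(1)} > 8$, and a factor $2$ approximation
distinguishes $\Prop_S$ from $\Prop_\emptyset$.

Choose $S$ uniformly among the sets of size $N'$.
For a fixed set $J$ of names, let $y = \max\{0, |J| - a\}$.
The integrands of $\Prop_S$ and $\Prop_\emptyset$ can differ at a point where
$J_s = J$ only if $|J \cap S| > b + y$.
The mean of $|J \cap S|$ is $|J|/64 \leq b + y - \Lambda/64$.
By Hoeffding's inequality for sampling without replacement, this event has
probability at most $\exp(-2 (\Lambda/64)^2 / N') \leq N^{-k/32}$.
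In any one weighted graph the sets $J_s$ are nested, so there are at most
$N + 1$ of them.

Suppose that the algorithm makes at most $\tau$ evaluations.
Fix its random choices and run it with $\Prop_\emptyset$.
Except with probability $\tau (N + 1) N^{-k/32}$ over $S$, the property
$\Prop_S$ gives the same answers to all these evaluations, and the output is
the same.
A success probability of $3/4$ for both properties forces
$\tau (N + 1) N^{-k/32} \geq 1/2$.
Since $n = N + 1$, Theorem~\ref{gtheorem:Lower}(c) follows.

\section{Conclusions}
\label{section:Conclusions}
The moments of the diameter and the radius of a randomly weighted graph admit
an FPRAS up to logarithmic order and, under Gap-ETH, no further.
This is a consequence of the geometry of distances: requirements (R1)--(R6)
alone do not allow the degree of the polynomial to be independent of $k$.

For the minimum spanning tree, the degree is independent of $k$ as well, but we
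have not determined the optimal dependence on $k$.
In particular, we do not know whether $k^{O(k)}$ can be replaced by $2^{O(k)}$.
A natural first step is to decide whether Theorem~\ref{theorem:Components}
holds with an absolute constant in place of $L$.
It would also be interesting to know whether the exponent $1/16$ in
Theorem~\ref{theorem:Trees} can be raised to $1/2$, its value for non-adaptive
queries.

\end{document}
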